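\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\SO}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Exact stripe ground states of spin-orbit-coupled\\ Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

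\begin{document}
\maketitle

\begin{abstract}
We prove the existence of the stripe phase of spin-orbit-coupled Bose-Einstein condensates in Gross-Pitaevskii theory, in the thermodynamic limit and without any ansatz for the wave function. For the Raman coupling used in experiments, we show that bulk ground states are plane waves or exactly periodic stripes. This holds in one, two and three dimensions, for every density, detuning, nonzero Rabi frequency and stable interaction. For spin-symmetric parameters, we give an explicit region in which only stripes occur, and we find the sharp critical Rabi frequency at low and at high density. The first value confirms the variational prediction and the second corrects it. For the rotation-invariant Rashba coupling, we show in two and three dimensions that bulk ground states of immiscible components are straight periodic stripes, unique up to symmetry, whenever the spin-dependent interaction energy is below a universal multiple of the recoil energy. Translation and rotation symmetry are then both broken. The proofs use a reflection argument for action-minimizing curves in the first case and a calibration in the second.
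\end{abstract}

\section{Introduction}

Spin-orbit (SO) coupling ties the momentum of an atom to its internal state. Its realization in a Bose-Einstein condensate (BEC) \cite{Lin} gave access to bosons whose dispersion law has several minima. The best known consequence predicted for such a gas is the \emph{stripe phase} \cite{Wang,Wu,Ho,LPS}: although the energy is translation invariant and the interaction has zero range, the condensate should form a periodic pattern. This supersolid has since been observed \cite{Ketterle,Chisholm}; see \cite{MS} for a recent review.

In mean field theory, the condensate is a function $\Psi=(\psi_1,\psi_2)^T$ of $\bx=(x_1,\dots,x_d)\in\R^d$, $d\le3$, with values in $\C^2$. We write $x=x_1$, $y=x_2$ and $\rho=|\Psi|^2$. The dimensionless Gross-Pitaevskii energy density is
\begin{equation}\label{E}
\E=\frac12|\nabla\Psi|^2+\SO+I,\qquad
I=\frac{\beta_{11}}2|\psi_1|^4+\frac{\beta_{22}}2|\psi_2|^4+\beta_{12}|\psi_1|^2|\psi_2|^2 .
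\end{equation}
We always assume that the interaction is stable, i.e.
\begin{equation}\label{stable}
\beta_{11}>0,\qquad \beta_{22}>0,\qquad \beta_{12}>-\sqrt{\beta_{11}\beta_{22}},
\end{equation}
so that $I\ge c\rho^2$ for some $c>0$. There are two standard choices of the coupling $\SO$, each with a strength $k_0>0$. The \emph{Raman} coupling of \cite{Lin}, with detuning $\delta$ and Rabi frequency $\Omega$, is
\begin{equation}\label{raman}
\SO=\re\big[ik_0(\bar\psi_1\p_x\psi_1-\bar\psi_2\p_x\psi_2)\big]
+\frac\delta2(|\psi_1|^2-|\psi_2|^2)+\Omega\re(\psi_1\bar\psi_2).
\end{equation}
The \emph{Rashba} coupling, for $d=2,3$, is
\begin{equation}\label{rashba}
\SO=-k_0\re\big[\bar\psi_1(\p_x-i\p_y)\psi_2-\bar\psi_2(\p_x+i\p_y)\psi_1\big].
\end{equation}
It is invariant under simultaneous rotations of the plane and the spin, and its dispersion law has a circle of minima.

In the physics literature, the phase diagrams of these models are obtained from trial functions and numerical simulation. For \eqref{raman}, Ho and Zhang \cite{Ho} and Li, Pitaevskii and Stringari \cite{LPS} minimized over sums of two plane waves, and higher harmonics were added in \cite{LMPS}. For \eqref{rashba}, stripes were found by Wang, Gao, Jian and Zhai \cite{Wang}. On the mathematical side, Bao and Cai \cite{BC} proved existence of trapped ground states for \eqref{raman} and identified their limits for $|\Omega|\ll k_0$ and $|\Omega|\gg k_0^2$. In between, they obtained energy estimates which suggest a density modulation. Aftalion and Rodiac \cite{AR} restricted the Rashba energy to real functions of one variable and derived stripes for the reduced problem in a Thomas-Fermi limit. As far as we know, periodicity of the true bulk ground states has not been proved for either model.

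This is an instance of the crystallization problem \cite{BL}; see \cite{LN} for scalar nonlocal Gross-Pitaevskii energies. It is harder for rotation-invariant energies, where curved stripes and two-dimensional lattices must be excluded. Exact stripes were obtained only recently for isotropic sharp-interface energies with a nonlocal repulsion, by Daneri and Runa \cite{DR} and Reggiani \cite{Reg}.

The aim of this paper is to establish the stripe phase in both models. The main results are the following.
\begin{itemize}
\item For Raman coupling with $\Omega\ne0$ and \emph{all} values of the other parameters, bulk ground states are plane waves or exactly periodic stripes (Theorem \ref{thm:cryst}).
\item In the spin-symmetric case, only stripes occur in an explicit range of $\Omega$, at every density. The critical value of $|\Omega|$ at low density is the one predicted in \cite{Ho,LPS}. At high density it is $\pi^2k_0^2/8$, whereas the two-wave ansatz of \cite{LPS} gives $k_0^2$ (Theorem \ref{thm:phase}).
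\item For Rashba coupling with $\beta_{11}=\beta_{22}=\beta$ and density $n$, bulk ground states are straight periodic stripes, unique up to symmetry, if $0<(\beta_{12}-\beta)n\le c_0k_0^2$ with an absolute constant $c_0$ (Theorem \ref{thm:rashba}). For $\beta_{12}\le2\beta$, this range is optimal up to the value of $c_0$ (Theorem \ref{thm:other}).
\end{itemize}

The Raman proof uses the action potential and the minimizing measures of Ma\~n\'e and Mather \cite{Mane,Mather}. Cutting and reflecting minimizers is a classical way to prove periodicity in scalar one-dimensional problems \cite{LM,Muller}. Here the unknown has four real components, and the points of reflection are supplied by the balance law of the spin current. The Rashba proof is a calibration by null Lagrangians. This method has recently been applied to single skyrmions in chiral magnets \cite{DMSS,Duan}, and a field analogous to our $U\be$ in \eqref{F} appears in \cite{Duan}.

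The paper is arranged as follows. Section 2 defines bulk ground states and shows that they describe the minimizers in large boxes. Section 3 treats the Raman coupling and section 4 the Rashba coupling. Conclusions are given in section 5.

\section{Ground states in the thermodynamic limit}

In this section $\SO$ is either \eqref{raman} or \eqref{rashba}. Fix a density $n>0$ and let $\Lambda_L=(0,L)^d$. A ground state $\Phi_L$ in the box potential is a minimizer of
\begin{equation}\label{box}
E_L=\min\Big\{\int_{\Lambda_L}\E\,d\bx\ :\ \Psi\in H^1_0(\Lambda_L;\C^2),\ \int_{\Lambda_L}\rho\,d\bx=nL^d\Big\}.
\end{equation}
It exists by the direct method. After rescaling to unit mass in the unit box, as in \cite{BC}, the parameters become $Lk_0$, $L^2\Omega$, $L^2\delta$ and $nL^2\beta_{jl}$. Thus $L\to\infty$ is the strong coupling limit in which all terms of the energy compete.

We describe the limit by looking at $\Phi_L$ from a random point, as is done for vortex lattices in \cite{SS}. Give $C^2(\R^d;\C^2)$ the topology of $C^2$ convergence on compact sets. A \emph{state} is a translation-invariant probability measure on this space which is carried by a set of functions bounded in $C^2(\R^d)$. We write $\av{\cdot}$ for the expectation of a local quantity; derivatives of such quantities have zero expectation. A smooth function which is periodic up to phase factors defines a state, by a random translation and a random phase, and then $\av\cdot$ is the spatial average. Set
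\[
e(n)=\inf\{\av\E\ :\ \text{states with }\av\rho=n\}.
\]
A minimizing state is called a \emph{bulk ground state} at density $n$. We say that it \emph{consists of} functions of some kind if almost every $\Psi$ is of that kind.

Let $\chi_L$ be a smooth cutoff in $\Lambda_L$, with derivatives bounded uniformly in $L$, which is $0$ within distance $1$ of the boundary and $1$ beyond distance $2$. Let $\PP_L$ be the law of $(\chi_L\Phi_L)(\bx_0+\cdot)$, with $\bx_0$ uniformly distributed in $\Lambda_L$.

\begin{lemma}\label{lem:limit}
(i) We have $E_L/L^d\to e(n)$. The family $\PP_L$ is tight, and each of its limit points as $L\to\infty$ is a bulk ground state at density $n$.

(ii) There is $\mu\in\R$ such that every bulk ground state at density $n$ minimizes $\av{\E-\mu\rho}$ among all states. If $f$ denotes this minimum, every minimizer satisfies $\av I=-f$.
\end{lemma}

\begin{proof}
(i) Take a state of density $n$ and a large $\ell$. Pack $\lfloor L/\ell\rfloor^d$ translates of $\Lambda_\ell$ into $\Lambda_L$, and put an independent sample of $\chi_\ell\Psi$ in each. By the law of large numbers, for large $L$ some realization has mass $(n+O(1/\ell))L^d$ and energy $(\av\E+O(1/\ell))L^d$. Normalizing its mass changes the energy by $O(L^d/\ell)$. Hence $\limsup E_L/L^d\le e(n)$.

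The chemical potential $\mu_L$ of $\Phi_L$ satisfies $\mu_LnL^d=E_L+\int I$. It is bounded, because $\E\ge I-C\rho$. By elliptic regularity, $\Phi_L$ is smooth inside the box and belongs to $H^2(\Lambda_L)\subset C(\overline{\Lambda_L})$. The Euler-Lagrange equation gives
\[
\tfrac14\Delta\rho=\tfrac12|\nabla\Phi_L|^2+\SO+2I-\mu_L\rho\ge c\rho^2-C\rho .
\]
The maximum principle bounds $\rho$, and interior estimates bound $\chi_L\Phi_L$ in $C^3$, uniformly in $L$. So $\PP_L$ is tight, and its limit points are states of density $n$. Since $\E\ge-C$, the boundary layer contributes at least $-CL^{d-1}$ to $E_L$. A limit point therefore has mean energy at most the lower limit of $E_L/L^d$ along the corresponding sequence. This proves (i).

(ii) States form a convex set, so $e$ is a finite convex function on $[0,\infty)$. Take for $\mu$ a subgradient at $n$. For a minimizer of $\av{\E-\mu\rho}$, replacing $\Psi$ by $\lambda\Psi$ and differentiating at $\lambda=1$ gives $f+\av I=0$.
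\end{proof}

\section{Ground states with Raman coupling}

In this section $\SO$ is given by \eqref{raman}. A \emph{Bloch wave} is a nonzero function of $x$ alone with $\Psi(x+T)=e^{i\theta}\Psi(x)$ for some $T>0$ and $\theta\in\R$. It is a \emph{plane wave} if $\Psi=e^{iqx}\zeta$ with $q\in\R$, $\zeta\in\C^2$. It is a \emph{stripe} if the periodic function $(|\psi_1|^2,|\psi_2|^2)$ is not constant.

\subsection{Periodicity for all parameters}

\begin{theorem}[Periodicity]\label{thm:cryst}
Suppose $d\le3$, $\Omega\ne0$, $\delta\in\R$, $n>0$, and \eqref{stable} holds. Then every bulk ground state consists of Bloch waves, each of which is a plane wave or a stripe. Each of these waves, regarded as a state, minimizes $\av{\E-\mu\rho}$.
\end{theorem}

\begin{proof}
Let $\mu,f$ be as in Lemma \ref{lem:limit}. For functions of $x$ alone, write $\E-\mu\rho-f=\mathcal L(\Psi,\Psi')$. This Lagrangian is invariant under constant phases and is reversible:
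\begin{equation}\label{rev}
\mathcal L(\bar\zeta,-\bar v)=\mathcal L(\zeta,v).
\end{equation}
Let $\mathcal A(\Psi)=\int\mathcal L\,dx$ be the action of an $H^1$ curve in $\C^2$ defined on a compact interval. A smooth periodic curve defines a state, so by approximation every closed curve has $\mathcal A\ge0$.

\emph{Step 1: a reversible potential.} Let $u(\zeta)$ be the infimum of $\mathcal A$ over curves from $0$ to $\zeta$, on intervals of any length. It is finite, since each such curve can be closed by one fixed curve from $\zeta$ to $0$. It is invariant under phases. Every curve from $\zeta$ to $\zeta'$ satisfies $\mathcal A\ge u(\zeta')-u(\zeta)$, and segments of unit speed show that $u$ is locally Lipschitz. By \eqref{rev}, the curve $\overline{\Psi(-x)}$ has the same action as $\Psi$, so also $\mathcal A\ge u(\bar\zeta)-u(\bar\zeta')$. With $U(\zeta)=\frac12(u(\zeta)-u(\bar\zeta))$ we obtain
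\begin{equation}\label{sub}
\int_{x'}^{x''}\mathcal L(\Psi,\Psi')\,dx\ge U(\Psi(x''))-U(\Psi(x')),\qquad U(e^{i\alpha}\bar\zeta)=-U(\zeta).
\end{equation}

Call a curve on $\R$ \emph{calibrated} if the inequality is an equality on every interval. Such a curve minimizes the action with fixed endpoints. It is therefore a smooth solution of the Euler-Lagrange system
\begin{equation}\label{EL}
\begin{split}
\mu\psi_1&=-\tfrac12\psi_1''+ik_0\psi_1'+\big(\tfrac\delta2+\beta_{11}|\psi_1|^2+\beta_{12}|\psi_2|^2\big)\psi_1+\tfrac\Omega2\psi_2,\\
\mu\psi_2&=-\tfrac12\psi_2''-ik_0\psi_2'+\big(-\tfrac\delta2+\beta_{12}|\psi_1|^2+\beta_{22}|\psi_2|^2\big)\psi_2+\tfrac\Omega2\psi_1 .
\end{split}
\end{equation}

In a bulk ground state, $\av{\mathcal L(\Psi,\p_x\Psi)}+\frac12\sum_{j\ge2}\av{|\p_{x_j}\Psi|^2}=0$. The first term is nonnegative, by \eqref{sub} and translation invariance, so all terms vanish. Using rational points and continuity, we conclude that almost every $\Psi$ depends on $x$ alone and is calibrated.

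\emph{Step 2: reflection.} Let $\Psi$ be calibrated, and suppose that $h=\im(\bar\psi_1\psi_2)$ vanishes at $x'$. Then $\Psi(x')\in e^{i\alpha}\R^2$ for some $\alpha$. The curve $e^{2i\alpha}\overline{\Psi(2x'-x)}$ is calibrated, by \eqref{rev} and \eqref{sub}, and it agrees with $\Psi$ at $x'$. Follow $\Psi$ for $x\le x'$ and the reflected curve for $x\ge x'$. The result is again calibrated, so it solves \eqref{EL}. Uniqueness for this ODE gives
\begin{equation}\label{refl}
\Psi(2x'-x)=e^{2i\alpha}\overline{\Psi(x)},\qquad x\in\R .
\end{equation}
If $h$ has two zeros $x'<x''$, composing the two reflections gives $\Psi(x+T)=e^{i\theta}\Psi(x)$ with $T=2(x''-x')$.

\emph{Step 3: existence of zeros.} Multiply the first equation of \eqref{EL} by $\bar\psi_1$ and take the imaginary part. This gives
\[
J'=\Omega h,\qquad J=\im(\bar\psi_1\psi_1')-k_0|\psi_1|^2 .
\]
By the Poincar\'e recurrence theorem, for almost every $\Psi$ there are $T_j\to+\infty$ with $\Psi(\cdot+T_j)\to\Psi$ locally in $C^2$. If $h$ had no zero on a half-line $[x',\infty)$, then $J$ would be strictly monotone there, contradicting $J(x'+T_j)\to J(x')$. So $h$ has infinitely many zeros, and Step 2 applies.

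Since $U$ is phase invariant, the action of $\Psi$ over one period is zero. Thus $\Psi$, regarded as a state, minimizes $\av{\E-\mu\rho}$. By Lemma \ref{lem:limit}(ii), it has the same value of $\av I$ as the bulk ground state. This value is positive, so $\Psi\ne0$.

\emph{Step 4: constant densities.} Suppose that $\psi_j=a_je^{i\theta_j(x)}$ with constants $a_j\ge0$. Both are positive, by \eqref{EL} and $\Omega\neq0$. Put $\phi=\theta_2-\theta_1$, $v_1=\theta_1'-k_0$ and $v_2=\theta_2'+k_0$. The imaginary parts of \eqref{EL} give
\[
v_1'=\Omega\frac{a_2}{a_1}\sin\phi,\qquad v_2'=-\Omega\frac{a_1}{a_2}\sin\phi .
\]
The real parts show that $v_1^2+\Omega\frac{a_2}{a_1}\cos\phi$ and $v_2^2+\Omega\frac{a_1}{a_2}\cos\phi$ are constant. On an interval where $\sin\phi\ne0$, differentiation yields $2v_1=\phi'=-2v_2$. Since $\phi'=v_2-v_1-2k_0$, it follows that $v_1=-k_0/2$ there, contradicting $v_1'\ne0$. So $\sin\phi\equiv0$. Then $\phi$ and $v_1$ are constant, and $\Psi$ is a plane wave.
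\end{proof}

\subsection{Competition between stripes and plane waves}

We now decide between the two alternatives when $\delta=0$ and $\beta_{11}=\beta_{22}=\beta$. For $|\beta_{12}|<\beta$, define
\[
\Omega_0=2k_0^2\sqrt{\frac{2(\beta-\beta_{12})}{3\beta-\beta_{12}}},\qquad \Omega_\infty=\frac{\pi^2}8k_0^2 .
\]

\begin{theorem}[Phase diagram]\label{thm:phase}
Suppose $\Omega\neq0$, $\delta=0$, $\beta_{11}=\beta_{22}=\beta>0$ and $\beta_{12}>-\beta$.

(i) If $\beta_{12}\ge\beta$ or $|\Omega|\ge2k_0^2$, then at every density all bulk ground states consist of plane waves.

\noindent In the remaining statements, let $|\beta_{12}|<\beta$ and fix all parameters except $n$.

(ii) If $|\Omega|<\min\{k_0^2,\Omega_0\}$, then at every density all bulk ground states consist of stripes.

(iii) For sufficiently small $n$, they consist of stripes if $|\Omega|<\Omega_0$, and of plane waves if $|\Omega|>\Omega_0$.

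(iv) For sufficiently large $n$, they consist of stripes if $|\Omega|<\Omega_\infty$, and of plane waves if $|\Omega|>\Omega_\infty$.
\end{theorem}

\begin{proof}
By scaling and by changing the sign of $\psi_2$, we may take $k_0=1$ and $\Omega=-2\omega<0$. By Theorem \ref{thm:cryst}, only functions of $x$ need be considered. Let $S_j=\Psi^*\sigma_j\Psi$ with the Pauli matrices $\sigma_j$, so that
\[
S_x+iS_y=2\bar\psi_1\psi_2,\qquad S_z=|\psi_1|^2-|\psi_2|^2,\qquad S_x^2+S_y^2+S_z^2=\rho^2 .
\]
After adding $\rho/2$, which does not change the ground states, the energy density is
\[
\E=K-\omega S_x+I,\qquad K=\tfrac12|\Psi'-i\sigma_z\Psi|^2,\qquad I=g_1\rho^2+g_2S_z^2,
\]
where $g_1=(\beta+\beta_{12})/4$ and $g_2=(\beta-\beta_{12})/4$. The two thresholds become $\omega_0=\sqrt{2g_2/(g_1+2g_2)}$ and $\omega_\infty=\pi^2/16$.

For a constant $t$, put $Y=\Psi'-(i\sigma_z+t\sigma_y)\Psi$. Direct computation gives
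\begin{equation}\label{square}
K=\tfrac12|Y|^2+tS_x-\tfrac{t^2}2\rho+\tfrac t2S_y' .
\end{equation}
Moreover, with errors of modulus at most $2\sqrt\rho\,|Y|$,
\begin{equation}\label{flow}
\rho'\approx2tS_y,\qquad S_x'\approx2S_y,\qquad S_y'\approx2(t\rho-S_x),\qquad S_z'\approx0 .
\end{equation}
Minimizing over the momentum shows that a plane wave of density $m$ with $|S_x+iS_y|=tm$ has energy at least
\[
e_m(t)=m\big(\tfrac{t^2}2-\omega t\big)+m^2\big(g_1+g_2(1-t^2)\big).
\]
With $t=\sin\alpha$, this value is attained by
\[
\Psi^+=\sqrt m\,e^{ix\cos\alpha}\big(\cos\tfrac\alpha2,\sin\tfrac\alpha2\big)^T,\qquad
\Psi^-=\sqrt m\,e^{-ix\cos\alpha}\big(\sin\tfrac\alpha2,\cos\tfrac\alpha2\big)^T .
\]
In particular, a bulk ground state has $\av\E\le e_n(t)$ for every $t\in[-1,1]$.

\emph{Step 1: proof of (i).} Let $g_2\le0$ and choose $t=\av{S_x}/n$. We have $I=(g_1+g_2)\rho^2+|g_2|(S_x^2+S_y^2)$. Hence \eqref{square} and Jensen's inequality give
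\[
\av\E\ge e_n(t)+\tfrac12\av{|Y|^2}+\tfrac\beta2\av{(\rho-n)^2}.
\]
In a bulk ground state, $\rho\equiv n$ and $Y\equiv0$, so $S_z$ is constant by \eqref{flow}. If instead $g_2>0$ and $\omega\ge1$, then \eqref{square} with $t=1$ and $S_x\le\rho$ give $\av\E\ge e_n(1)+\av{g_1(\rho-n)^2+g_2S_z^2}$. In both cases stripes are excluded.

From now on, $g_2>0$ and $\omega<1$.

\emph{Step 2: the stripe assertions in (ii)--(iv).} By \eqref{square} with $t=\omega$, we have $\av{K-\omega S_x}\ge-\omega^2n/2$. Comparison with $e_n(\omega)$ shows that a bulk ground state has $g_1n^2\le\av I\le(g_1+g_2)n^2$. Suppose that one of the Bloch waves of Theorem \ref{thm:cryst} is a plane wave, of density $m$. It has the same value of $\av I$, so $m/n$ is bounded above and below by positive constants depending only on $g_1,g_2$. It also has the least energy among states of density $m$. We obtain a contradiction by finding a better state.

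The two-wave trial function $(\Psi^++\Psi^-)/\sqrt2$ of \cite{Ho,LPS}, with $0\le t<1$, has $S_z=0$ and $\rho=m(1+t\cos(2x\cos\alpha))$. Its mean energy is $m(t^2/2-\omega t)+g_1m^2(1+t^2/2)$. Put $G_j=g_jm$ and choose $t=\omega/(1+G_1)$. The trial function then has lower energy than every plane wave of density $m$, provided that
\begin{equation}\label{beat}
(t-\omega)^2+2G_2(1-t^2)>\frac{\omega^2G_1}{1+G_1}\qquad\text{for all }t\in[0,1].
\end{equation}
Let $\omega<\omega_0$, that is, $2g_2(1-\omega^2)>g_1\omega^2$. Then \eqref{beat} holds for $t\le\omega$ and for $t$ in a fixed neighborhood of $\omega$, whatever the value of $m$. For small $m$ it holds for the remaining $t$ as well. This proves the stripe assertion in (iii).

Suppose in addition that $\omega<1/2$. For $t\in[\omega,1]$, put $\kappa=\sqrt{(1-t^2)/(1-\omega^2)}$. The function $t-\omega-\omega(1-\kappa)$ is concave, vanishes at $t=\omega$ and is positive at $t=1$. For $t>\omega$, the left side of \eqref{beat} therefore exceeds
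\[
\omega^2\big[(1-\kappa)^2+G_1\kappa^2\big]\ge\frac{\omega^2G_1}{1+G_1}.
\]
This proves (ii).

Finally, let $\omega<\omega_\infty$ and $2G_2\ge1$, which holds for large $n$. Then $e_m$ is decreasing on $[0,1]$. Take $\Psi=\sqrt{m/2}\,(e^{i\theta},e^{-i\theta})^T$ with $\theta'=h(\theta)=(4\omega\sin^2\theta+\vep)^{1/2}$. For this periodic function,
\[
\E-e_m(1)=m\big(\tfrac12\theta'^2-\theta'+2\omega\sin^2\theta\big)\le m\,(h(\theta)-1)\,\theta' .
\]
The mean is negative for small $\vep>0$, because $\int_0^\pi(h-1)\,d\theta\to4\sqrt\omega-\pi<0$. This proves the stripe assertion in (iv).

In the last two steps we write the wave function as $\sqrt n\,\Psi$, so that $\av\rho=1$. The energy per particle is then $\av{K-\omega S_x+nI}$.

\emph{Step 3: plane waves at low density.} Let $\omega>\omega_0$ and $t=\omega/(1-2ng_2)$, which tends to $\omega$ as $n\to0$. Put
\[
s=1-t^2,\qquad \kappa=g_1+g_2s,\qquad v=(v_1,v_2,v_3)=(\rho-1,\ t\rho-S_x,\ S_y).
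\]
By \eqref{square}, the energy per particle is $e_n(t)/n+\av{\frac12|Y|^2+nw}$, where
\[
w=(g_1+g_2)(\rho-1)^2-g_2\big((S_x-t)^2+S_y^2\big)=\kappa v_1^2+2g_2tv_1v_2-g_2(v_2^2+v_3^2).
\]
By \eqref{flow}, $v'\approx2(tv_3,-sv_3,v_2)$. Let $F=v_3(p_1v_1+p_2v_2)$ with $p_1=g_1t/s$ and $2p_2=g_2+\kappa t^2/s^2+\vep$. Up to an error bounded by $C\sqrt\rho\,|v||Y|$,
\[
w+F'\approx\kappa\Big(v_1+\frac tsv_2\Big)^2+\vep v_2^2+\Big(\frac{g_1t^2}s-2g_2-\vep s\Big)v_3^2 .
\]
Since $\omega>\omega_0$, we can fix $\vep>0$ so that this form is uniformly positive definite for small $n$. For large $\rho$, we also have $w\ge g_1\rho^2-C\rho\ge c|v|^2$.

Choose a smooth cutoff $0\le\chi(\rho)\le1$ of bounded support, equal to $1$ up to such a large value of $\rho$, with $\sup|\rho\chi'|$ small. As $|v_3|\le\rho$, the extra term $2t\chi'Fv_3$ in $(\chi F)'$ is a small multiple of $|v|^2$. Hence
\[
w+(\chi F)'\ge c|v|^2-C|v||Y|,
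\]
with constants independent of small $n$. It follows that $\av{\frac12|Y|^2+nw}\ge n(c-Cn)\av{|v|^2}$. For small $n$, a bulk ground state thus has $v\equiv0$, which excludes stripes.

\emph{Step 4: plane waves at high density.} Let $\omega>\omega_\infty$. Put $\Pi=(\rho-1)^2+S_z^2$. Near the torus $\{\Pi=0\}\subset\C^2$, let $\theta=\frac12\arg(\psi_1\bar\psi_2)$ modulo $\pi$. With gradients taken in $\C^2=\R^4$,
\[
\nabla\theta\cdot i\sigma_z\Psi=1,\qquad |\nabla\theta|^2=\rho/(\rho^2-S_z^2).
\]
The mean of $2\sqrt\omega\,|\sin\theta|$ exceeds $1$. So there is a smooth $\pi$-periodic $h\ge0$ of mean $1$ which vanishes near $0$ and satisfies $h<2\sqrt\omega\sin\theta$ on $(0,\pi)$. Take $F\in C_c^\infty(\C^2)$ equal to $\int_0^\theta(h-1)$ near the torus. Completing a square gives
\[
K-\omega S_x-(\tfrac12-\omega)\rho-F(\Psi)'\ \ge\ H:=-\tfrac12|\nabla F|^2-\nabla F\cdot i\sigma_z\Psi-\tfrac12\rho+\omega(\rho-S_x).
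\]
On the torus, $H=2\omega\sin^2\theta-h^2/2$, which is positive for $\theta\ne0$. Near the points of the torus with $\theta=0$,
\[
H\ge1-\frac\rho2-\frac{\rho}{2(\rho^2-S_z^2)}\ge-C\,\Pi .
\]
Also $H\ge-\rho/2$ for large $\rho$. By compactness, $H\ge-C\,\Pi$ on all of $\C^2$. The energy per particle is therefore at least $e_n(1)/n+(n\min\{g_1,g_2\}-C)\av\Pi$. For large $n$, a bulk ground state has $\Pi\equiv0$, which excludes stripes.
\end{proof}

\section{Ground states with Rashba coupling}

In this section $d=2,3$, $\SO$ is given by \eqref{rashba}, and $\beta_{11}=\beta_{22}=\beta$. Derivatives in both $x$ and $y$ can now lower the energy, so the problem does not reduce to one on lines.

We measure lengths in units of $1/k_0$, $\Psi$ in units of $\sqrt n$, and $\E$ in units of $nk_0^2$. Then $k_0=n=1$. Put $a=|\psi_1|$, $b=|\psi_2|$ and $z=a+ib=re^{i\vt}$, so that $\rho=r^2$. We identify $z$ with $(a,b)\in\R^2$ and write $z^\perp=iz=(-b,a)$. The interaction becomes
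\begin{equation}\label{gammaG}
I=G\rho^2-\gamma\re z^4,\qquad \gamma=\frac{(\beta_{12}-\beta)n}{8k_0^2},\qquad G=\gamma+\frac{\beta n}{2k_0^2},
\end{equation}
where $\gamma$ and $G$ are expressed in the original parameters. Functions of $z$ will be defined for both signs of $a$ and $b$.

In sections 4.1--4.3, $\gamma>0$ is small and $G\ge\gamma$ is arbitrary. \emph{All constants, including the bound on $\gamma$, are independent of $G$.} For smooth functions on a circle or a fixed square, $O(\cdot)$ refers to a $C^k$ norm, with $k$ fixed and large enough for the finitely many differentiations below.

\subsection{The stripe profile}

For constants $\nu$ and $e_*$, let
\[
W(z)=\tfrac12\rho+G(\rho-1)^2-\gamma\re z^4-\nu\rho-e_*,\qquad
\mathcal W=\tfrac12|\nabla\Psi|^2+\SO+W(z).
\]
Then $\mathcal W-\E$ is an affine function of $\rho$, so we may minimize $\av{\mathcal W}$ in place of $\av\E$. For a real function $\Psi=(a(x),b(x))^T$, we have $\mathcal W=\frac12|z'|^2-z^\perp\cdot z'+W(z)$.

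\begin{lemma}\label{lem:profile}
For small $\gamma$ there are $q=1+O(\gamma^2)$, $\nu=O(\gamma^2)$, $e_*=O(\gamma G)$ and a smooth function
\[
z_*(x)=a_*(x)+ib_*(x)=\sqrt{1+\xi(qx)}\;e^{i(qx+\alpha(qx))}
\]
such that
\begin{equation}\label{profile}
z_*''-2iz_*'=\nabla W(z_*),\qquad \tfrac12|z_*'|^2=W(z_*),\qquad \av{(z_*'-z_*^\perp)\cdot z_*'}=0 .
\end{equation}
The functions $\xi$ and $\alpha$ are $\pi/2$-periodic, $\xi$ is even with mean zero, $\alpha$ is odd, and
\begin{equation}\label{expand}
\xi(\tau)=\frac\gamma{2+G}\cos4\tau+O(\gamma^2),\qquad \alpha(\tau)=-\frac\gamma4\sin4\tau+O(\gamma^2).
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates, the first equation of \eqref{profile} reads
\[
(\rho(\vt'-1))'=4\gamma\rho^2\sin4\vt,\qquad
-\frac{r''}{2r}+\frac12(\vt'-1)^2+2G(\rho-1)-2\gamma\rho\cos4\vt=\nu .
\]
We look for $(\xi,\alpha)$ in the periodic Sobolev space $H^{20}$, with the stated symmetries. A dot denotes $d/d\tau$, where $\tau=qx$. The third condition of \eqref{profile} determines
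\[
q=\frac{\av{(1+\xi)(1+\dot\alpha)}}{\av{\dot\xi^2/(4+4\xi)+(1+\xi)(1+\dot\alpha)^2}}=1+O(\|(\xi,\alpha)\|^2).
\]
With this value of $q$, the equations take the form
\[
\ddot\alpha=4\gamma\sin4\tau+\mathcal N_1,\qquad
-\tfrac14\ddot\xi+2G\xi=2\gamma\cos4\tau+\nu+\mathcal N_2 .
\]
Here $\mathcal N_1$ and $\mathcal N_2$ are smooth maps of $(\xi,\alpha,\gamma)$, near the origin, into the odd and the even $\pi/2$-periodic functions in $H^{18}$, respectively. They vanish to second order at the origin and do not depend on $G$.

Set $\nu=-\av{\mathcal N_2}$. On functions of mean zero, the operators on the left have inverses $H^{18}\to H^{20}$ which are bounded uniformly in $G\ge0$. The contraction principle in a ball of radius $C\gamma$ gives a solution satisfying \eqref{expand}. It is smooth because it solves an ODE.

The quantity $\frac12|z_*'|^2-W(z_*)$ is constant, and we choose $e_*$ to make it zero. Averaging and using the third condition of \eqref{profile}, we find
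\[
e_*=\av{\tfrac12|z_*'-z_*^\perp|^2+G\xi^2-\gamma\re z_*^4}-\nu=O(\gamma^2+G\gamma^2)=O(\gamma G).\qedhere
\]
\end{proof}

By a \emph{straight stripe} we mean a function
\begin{equation}\label{stripe}
\Psi(\bx)=\begin{pmatrix}e^{i\theta_1}a_*(x\cos\phi+y\sin\phi+x_0)\\ e^{i\theta_2}b_*(x\cos\phi+y\sin\phi+x_0)\end{pmatrix},\qquad \phi=\theta_2-\theta_1,
\end{equation}
with constants $\theta_1,\theta_2,x_0\in\R$. In the original units it is $\sqrt n\,\Psi(k_0\bx)$. These functions form a single orbit under translations, rotations and phase changes. By \eqref{profile}, they have $\av\rho=1$ and $\av{\mathcal W}=0$.

Let $\Gamma=z_*(\R)$. It is a closed curve $r=r_*(\vt)$, where $r_*=1+O(\gamma)$ is even and $\pi/2$-periodic. We regard functions along $\Gamma$ as functions of $\vt=qx+O(\gamma)$.

\subsection{An energy identity}

Where $ab>0$, write locally $\psi_1=ae^{i\theta_1}$ and $\psi_2=be^{i\theta_2}$. The relative phase $\phi=\theta_2-\theta_1$ defines a frame of the $(x,y)$ plane,
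\[
\be=(\cos\phi,\sin\phi),\qquad \be^\perp=(-\sin\phi,\cos\phi).
\]
Let $\p_\parallel$ and $\p_\perp$ be the derivatives along these vectors, and set
\[
P=\p_\parallel z,\quad \tilde P=\p_\perp z,\quad
Q=(a\,\p_\perp\theta_1,\,-b\,\p_\perp\theta_2),\quad \tilde Q=(-a\,\p_\parallel\theta_1,\,b\,\p_\parallel\theta_2).
\]

Call real functions $U,\varphi_1,\varphi_2$ of $z$ \emph{admissible} if $U/(ab)$, $\varphi_1/a^2$ and $\varphi_2/b^2$ are smooth on $\R^2$ and even in each variable. Given such functions, let $N$ be the matrix with rows $\nabla\varphi_1/a$ and $\nabla\varphi_2/b$, and define
\begin{equation}\label{defs}
\begin{gathered}
V=z^\perp+\nabla U,\qquad Z=z^\perp+(U/a,\,U/b),\qquad X=NV+Z-V,\\
H=W-\tfrac12|V|^2,\qquad B(Q)=Q\cdot NQ-\tfrac12|N^TQ|^2 .
\end{gathered}
\end{equation}
With $f_1=a^2/2-\varphi_1$ and $f_2=b^2/2-\varphi_2$, introduce the planar vector field
\begin{equation}\label{F}
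\bF=U\be+f_1\,(\p_y\theta_1,-\p_x\theta_1)-f_2\,(\p_y\theta_2,-\p_x\theta_2).
\end{equation}

\begin{lemma}\label{lem:identity}
For admissible functions and $\Psi\in C^2$, both $\bF$ and $\dv\bF$ are given by smooth functions of $(\Psi,\nabla\Psi)$, also where $ab=0$. Where $ab>0$, we have
\begin{equation}\label{first}
\SO-\dv(U\be)=-V\cdot P+Z\cdot Q
\end{equation}
and, for any potential $W$,
\begin{equation}\label{identity}
\begin{split}
\mathcal W-\dv\bF={}&\tfrac12|P-Q-V+N^TQ|^2+B(Q)+X\cdot Q+H\\
&+\tfrac12|\tilde P-\tilde Q+N^T\tilde Q|^2+B(\tilde Q)+\tfrac12|\p_{x_3}\Psi|^2 .
\end{split}
\end{equation}
The last term is absent if $d=2$.
\end{lemma}

\begin{proof}
A smooth function which is even in $a$ and in $b$ is a smooth function of $(a^2,b^2)$ \cite{Whitney}. Moreover,
\[
ab\,\be=(\re\bar\psi_1\psi_2,\ \im\bar\psi_1\psi_2),\qquad |\psi_j|^2\nabla\theta_j=\im(\bar\psi_j\nabla\psi_j).
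\]
The first assertion follows, since the second derivatives of $\Psi$ cancel in $\dv\bF$.

From $\p_x\mp i\p_y=e^{\mp i\phi}(\p_\parallel\mp i\p_\perp)$ we obtain
\[
\SO=-(a\,\p_\parallel b-b\,\p_\parallel a)-ab\,\p_\perp(\theta_1+\theta_2)=-z^\perp\cdot(P-Q).
\]
Also $\dv\be=\p_\perp\phi=-Q_1/a-Q_2/b$. These two formulas give \eqref{first}.

The divergence of $f_j(\p_y\theta_j,-\p_x\theta_j)$ is the Jacobian $\p_\parallel f_j\,\p_\perp\theta_j-\p_\perp f_j\,\p_\parallel\theta_j$. Hence
\[
\dv(\bF-U\be)=Q\cdot(P-NP)+\tilde Q\cdot(\tilde P-N\tilde P).
\]
The planar part of $|\nabla\Psi|^2$ is $|P|^2+|Q|^2+|\tilde P|^2+|\tilde Q|^2$. Apart from the term in $\p_{x_3}\Psi$, the left side of \eqref{identity} is therefore
\[
\tfrac12|P-Q|^2+Q\cdot NP-V\cdot P+Z\cdot Q+W+\tfrac12|\tilde P-\tilde Q|^2+\tilde Q\cdot N\tilde P .
\]
Completing the squares in $P$ and $\tilde P$ gives \eqref{identity}.
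\end{proof}

\subsection{Construction of the calibration}

By \eqref{identity}, a lower bound for all wave functions follows from inequalities in the $z$ plane. When $N=0$, the squares control only $P-Q$ and $\tilde P-\tilde Q$. The matrix $N$ must make $B$ positive, and it must also make $X$ vanish on $\Gamma$. The next lemma shows that these requirements are compatible when $\gamma>0$.

\begin{lemma}\label{lem:cal}
For small $\gamma>0$ and all $G\ge\gamma$, there are admissible functions such that, for all $a,b>0$ and $Q\in\R^2$,
\begin{equation}\label{cal}
B(Q)\ge c\gamma|Q|_z^2,\qquad B(Q)+X\cdot Q+H\ge c\gamma\big(|Q|_z^2+\dist(z,\Gamma)^2\big).
\end{equation}
Here $c>0$ and $|Q|_z^2=\eta(a^2)Q_1^2+\eta(b^2)Q_2^2$, with a fixed function $\eta$ which is positive on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix a smooth cutoff $0\le\chi(\rho)\le1$ which equals $1$ on $[\frac12,2]$, is supported in $(1/R,R)$, and satisfies $|\rho\chi'|\le c_1$. The small absolute constant $c_1$ is chosen in Step 3, and $R\ge4$ is then taken large enough. Fix a smooth, concave, nondecreasing $\eta$ with $\eta(s)=s$ for $s\le R$, which is constant for large $s$. Write
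\[
s=a^2,\qquad u=b^2,\qquad \Sigma=\{z:\ s\le R,\ u\le R\},\qquad \vep=\frac{\gamma G}{2+G}.
\]
Since $G\ge\gamma$ and $\gamma\le1$, we have $\gamma^2/3\le\vep\le\gamma\min\{1,G\}$.

\emph{Step 1: the function $U$.} Put $U_0=-\gamma ab\,(\eta(s)-\eta(u))$. On the square $\Sigma$ it equals $-\frac\gamma4r^4\sin4\vt$. Along $\Gamma$, define
\[
w_0=\int_0^x(z_*'-z_*^\perp)\cdot z_*'\,dx-U_0(z_*),\qquad w_1=\frac{d|z_*|}{dx}-\p_rU_0(z_*).
\]
By Lemma \ref{lem:profile}, these are odd $\pi/2$-periodic functions of $\vt$. By \eqref{expand}, the integrand is $-\gamma\cos4\vt+O(\gamma^2)$, and $d|z_*|/dx=(\vep-\gamma)\sin4\vt+O(\gamma^2)$. Hence
\begin{equation}\label{w}
w_0=O(\gamma^2),\qquad w_1=\vep\sin4\vt+O(\gamma^2).
\end{equation}
Set
\[
U=U_0+\chi(\rho)\big[w_0(\vt)+(r-r_*(\vt))\,w_1(\vt)\big].
\]
This function is odd in $a$ and in $b$, it changes sign when $a$ and $b$ are exchanged, and $U-U_0=O(\vep)$. On $\Gamma$, the vectors $\nabla U$ and $z_*'-z_*^\perp$ have the same scalar products with the tangent and with the radial direction. Thus
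\begin{equation}\label{V}
V(z_*)=z_*' .
\end{equation}
The Jacobian matrix of $V$ is multiplication by $i$ plus a symmetric matrix. So $\nabla\frac12|V|^2=z_*''-2iz_*'$ on $\Gamma$, and \eqref{profile} gives $H=0$ and $\nabla H=0$ on $\Gamma$.

We have $\frac12|V|^2=\frac12\rho+\p_\vt U+\frac12|\nabla U|^2$. On $\Sigma$, where $\p_\vt U_0=-\gamma\re z^4$, this yields
\[
H=G(\rho-1)^2-\nu\rho-e_*-\p_\vt(U-U_0)-\tfrac12|\nabla U|^2=G(\rho-1)^2+O(\gamma G).
\]
For small $\gamma$, we get $\p_\rho^2H\ge G$ along rays in the annulus $\frac12\le\rho\le2$, and $H\ge G/8$ on the rest of $\Sigma$. Therefore
\begin{equation}\label{H}
H\ge cG\dist(z,\Gamma)^2\qquad\text{on }\Sigma .
\end{equation}

\emph{Step 2: the functions $\varphi_j$.} By \eqref{V}, the condition $X_1=0$ on $\Gamma$ is
\begin{equation}\label{transport}
\frac d{dx}\varphi_1(z_*)=(a\,\p_aU-U)(z_*).
\end{equation}
The function $a\,\p_aU-U=a^2b\,\p_a(U/(ab))$ is $a^3b$ times a smooth function even in each variable. Integrate \eqref{transport} along $\Gamma$, starting from the value $0$ at $\vt=\pi/2$. The result is an even $\pi$-periodic function of $\vt$ which vanishes to fourth order at $\pi/2$. It can thus be written as $a_*^4\,p(\vt)$, with $p$ smooth, even and $\pi$-periodic.

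By \eqref{w}, the right side of \eqref{transport} is
\[
-2\gamma\cos^3\vt\sin\vt+\vep\cos^2\vt\sin4\vt+O(\gamma^2).
\]
The two leading terms have the primitive $\cos^4\vt\,[\frac\gamma2+\vep(1-\frac43\cos^2\vt)]$. The remainder of the primitive also vanishes to fourth order at $\pi/2$, so division by $\cos^4\vt$ costs only four derivatives. We obtain
\begin{equation}\label{p}
p=\frac\gamma2+\frac\vep3(4\sin^2\vt-1)+O(\gamma^2).
\end{equation}
Define
\[
\varphi_1(a,b)=\gamma\int_0^{a^2}\eta+\chi(\rho)\,a^4\Big(p(\vt)-\frac\gamma2\Big),\qquad \varphi_2(a,b)=\varphi_1(b,a).
\]
The functions $U,\varphi_1,\varphi_2$ are admissible. By construction $X_1=0$ on $\Gamma$. Since $X_2(a,b)=-X_1(b,a)$, also $X_2=0$ on $\Gamma$.

We have $N=N_0+O(\vep)$ with $N_0=2\gamma\diag(\eta(s),\eta(u))$, and
\begin{equation}\label{X0}
N_0z^\perp+(U_0/a,\,U_0/b)-\nabla U_0=2\gamma\big(-b[\eta(s)-s\eta'(s)],\ a[\eta(u)-u\eta'(u)]\big).
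\end{equation}
This vanishes on $\Sigma$, so $X=O(\vep+\gamma^2)=O(\vep)$ there. Furthermore, $X_1=0$ on $\{a=0\}$ and $X_2=0$ on $\{b=0\}$. Hence $X_1/a$ and $X_2/b$ are $O(\vep)$ in $C^1(\Sigma)$, and they vanish on $\Gamma$. It follows that
\begin{equation}\label{X}
|X\cdot Q|\le C\vep\,|Q|_z\dist(z,\Gamma)\qquad\text{on }\Sigma .
\end{equation}

\emph{Step 3: positivity on $\Sigma$.} Here $\varphi_1=s^2g$ with $g=\frac\gamma2+\chi(p-\frac\gamma2)$. So $N=DMD$, where $D=\diag(a,b)$ and
\[
M_{11}=4g+2s\,\p_sg,\qquad M_{12}=2s\,\p_ug .
\]
The entries $M_{22}$ and $M_{21}$ are obtained by exchanging $s$ and $u$. Put $\lambda=\chi\vep/\gamma\in[0,1]$. Inserting \eqref{p}, we find
\[
M=\gamma\big[\,2(1-\lambda)\,\mathrm{Id}+\lambda M_1\big]+M_2,\qquad
M_1=\frac23\begin{pmatrix}(1+2\sin^2\vt)^2&4\cos^4\vt\\ 4\sin^4\vt&(1+2\cos^2\vt)^2\end{pmatrix}.
\]
The entries of $M_2$ come from $\chi'$ and from the error in \eqref{p}, and are at most $2c_1\gamma+C\gamma^2$ in modulus. The symmetric part of $M_1$ is uniformly positive definite, because
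\[
(1+2\sin^2\vt)(1+2\cos^2\vt)\ge3>2\ge2(\cos^4\vt+\sin^4\vt).
\]
Choose first $c_1$ and then $\gamma$ small. Since $|DQ|=|Q|_z$ and $|N^TQ|\le C\gamma|Q|_z$ on $\Sigma$, we get $B(Q)\ge c\gamma|Q|_z^2$ there. By \eqref{H} and \eqref{X},
\[
B(Q)+X\cdot Q+H\ge\frac{c\gamma}2|Q|_z^2+\Big(cG-\frac{C\vep^2}\gamma\Big)\dist(z,\Gamma)^2 .
\]
As $\vep^2/\gamma\le\gamma G$ and $G\ge\gamma$, this proves \eqref{cal} on $\Sigma$.

\emph{Step 4: positivity outside $\Sigma$.} Here $U=U_0$, $N=N_0$ and $|\nabla U|\le C\gamma\sqrt\rho$. For small $\gamma$, we have $B(Q)\ge\frac32\gamma|Q|_z^2$. We use $G\ge\gamma$, $\re z^4=\rho^2-8su$ and
\[
\p_\vt U_0=-\gamma(s-u)(\eta(s)-\eta(u))+2\gamma su\,(\eta'(s)+\eta'(u)).
\]
We also use $|e_*|\le C\gamma^2+C\gamma(G-\gamma)$, whose second part is absorbed by $(G-\gamma)(\rho-1)^2$. The result is
\begin{gather*}
H\ge\gamma H_0+2\gamma su\,(2-\eta'(s)-\eta'(u))-C\gamma^2\rho,\\
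H_0=(2s-1)(2u-1)+(s-u)(\eta(s)-\eta(u)).
\end{gather*}
By symmetry, suppose $s\ge u$, so that $s>R\ge4$. If $u\ge1$, then $H_0\ge2s-1$. If $u<1$, then $H_0\ge-(2s-1)+3(s-1)=s-2$. In both cases $H_0\ge\rho/4$.

By \eqref{X0}, $X_1=-2\gamma b\,(\eta-s\eta')+2\gamma\eta\,\p_aU$, where $\eta$ is evaluated at $s$. Concavity gives $0\le\eta-s\eta'\le\min\{\eta,\ s(1-\eta')\}$. Hence
\[
|X_1Q_1|\le\gamma\eta\,Q_1^2+\frac{X_1^2}{4\gamma\eta}\le\gamma\eta\,Q_1^2+2\gamma su\,(1-\eta'(s))+C\gamma^3\rho .
\]
The analogous bound holds for $X_2Q_2$. Adding these estimates, we obtain
\[
B(Q)+X\cdot Q+H\ge\frac\gamma2|Q|_z^2+\Big(\frac\gamma4-C\gamma^2\Big)\rho .
\]
Since $\dist(z,\Gamma)^2\le\rho$ outside $\Sigma$, the proof is complete.
\end{proof}

\subsection{Classification of the ground states}

\begin{theorem}[Stripe phase]\label{thm:rashba}
There is an absolute constant $c_0>0$ with the following property. Suppose $d=2$ or $3$, the coupling is \eqref{rashba}, $\beta_{11}=\beta_{22}=\beta>0$, and
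\[
0<(\beta_{12}-\beta)\,n\le c_0k_0^2 .
\]
Then a state is a bulk ground state at density $n$ if and only if it consists of the straight stripes \eqref{stripe}.

Moreover, consider any flat torus on which some straight stripe is periodic, for example a cube whose side is an arbitrary multiple of $2\pi/(qk_0)$. The minimizers of the energy on this torus, at mean density $n$, are exactly the straight stripes which are periodic on it.
\end{theorem}

\begin{proof}
By \eqref{gammaG}, $0<\gamma\le c_0/8$ and $G>\gamma$. Lemmas \ref{lem:identity} and \ref{lem:cal} give
\begin{equation}\label{pointwise}
\mathcal W-\dv\bF\ge c\gamma\dist(z,\Gamma)^2
\end{equation}
where $ab>0$. Both sides are continuous functions of $(\Psi,\nabla\Psi)$, so the inequality holds everywhere. Thus $\av{\mathcal W}\ge0$ in every state. Straight stripes have $\av{\mathcal W}=0$ and $\av\rho=1$, so every state consisting of them is a bulk ground state.

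Conversely, in a bulk ground state almost every $\Psi$ satisfies $\mathcal W=\dv\bF$ on all of $\R^d$. Fix such a $\Psi$. By \eqref{pointwise}, $z\in\Gamma$ everywhere. By \eqref{pointwise} and the divergence theorem, no smooth compactly supported perturbation of $\Psi$ lowers $\int\mathcal W$. So $\Psi$ solves the Euler-Lagrange system. This is a semilinear elliptic system with polynomial nonlinearity, and its $C^2$ solutions are real analytic \cite{Morrey}. Straight stripes are analytic too.

Suppose that $\psi_1\psi_2\equiv0$. By analyticity one component vanishes identically, say $\psi_2$. Then $|\psi_1|\equiv z_*(0)$, so $\dv\bF=0$. On the other hand, $\mathcal W\ge W(z_*(0))=\frac12|z_*'(0)|^2>0$, a contradiction.

Hence $ab>0$ on some ball. There, \eqref{identity} and \eqref{cal} force
\[
Q=\tilde Q=0,\qquad \tilde P=0,\qquad \p_{x_3}\Psi=0,\qquad P=V(z).
\]
So $\theta_1$, $\theta_2$ and $\be$ are constant on the ball, and $z$ depends only on $x\cos\phi+y\sin\phi$. By \eqref{V}, it is a translate of $z_*$. Thus $\Psi$ equals a straight stripe on the ball, and by analyticity on $\R^d$.

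Finally, a minimizer on the torus is smooth and defines a state. Its energy is at most that of a straight stripe. It is therefore a bulk ground state, and the first part applies.
\end{proof}

\begin{remark}
The straight stripes form a compact set. Lemma \ref{lem:limit} therefore has the following consequence for the box ground states \eqref{box}, with no commensurability condition on $L$. Fix a radius and a tolerance. For all points of $\Lambda_L$ outside a set of volume $o(L^d)$, the function $\Phi_L$ is within that tolerance of a straight stripe, in the $C^2$ norm on the ball of that radius around the point.
\end{remark}

\begin{remark}
Mixed Rashba-Dresselhaus couplings are obtained by replacing $\p_y$ with $\lambda\p_y$ in \eqref{rashba}, where $|\lambda|<1$. Their energy is a convex combination of the energies for $\lambda=1$ and $\lambda=-1$, which are exchanged by $y\mapsto-y$. On a straight stripe, the negative quantity $\av\SO$ is multiplied by $\cos^2\phi+\lambda\sin^2\phi$. Under the hypotheses of Theorem \ref{thm:rashba}, their bulk ground states therefore consist of the straight stripes with $\sin\phi=0$.
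\end{remark}

We end by showing that neither inequality in the hypothesis of Theorem \ref{thm:rashba} can be dropped. Part (i) below is the plane-wave phase of \cite{Wang}.

\begin{theorem}[Uniform phases]\label{thm:other}
Suppose the coupling is \eqref{rashba} and $\beta_{11}=\beta_{22}=\beta>0$.

(i) If $|\beta_{12}|<\beta$, then bulk ground states consist of plane waves with wave number $k_0$ and $|\psi_1|^2=|\psi_2|^2=n/2$.

(ii) There is an absolute constant $C_0$ such that, if $\min\{\beta,\beta_{12}-\beta\}\,n\ge C_0k_0^2$, then bulk ground states consist of the constants $(\sqrt n\,e^{i\theta},0)^T$ and $(0,\sqrt n\,e^{i\theta})^T$.
\end{theorem}

\begin{proof}
Scale to $k_0=n=1$.

(i) Apply \eqref{identity} with $U=\varphi_j=0$ and $W=\rho/2$. It gives $\av{\frac12|\nabla\Psi|^2+\SO}\ge-\frac12$. The mean interaction is minimal exactly when $a\equiv b\equiv1/\sqrt2$. Both minima are attained if and only if, in addition, $Q=-z^\perp$, $\tilde Q=0$ and $\p_{x_3}\Psi=0$. These conditions say that $\nabla\theta_1=\nabla\theta_2=\be^\perp$. Then $\phi$ is constant, and $\Psi$ is a plane wave.

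(ii) Take $U=-ab\,h\big((a^2-b^2)/(1+\rho)\big)$, with $h$ smooth, odd and equal to $1$ on $[\frac14,\infty)$. Then $V=Z=(-2b,0)$ near $z=(1,0)$, and $V=Z=(0,2a)$ near $z=(0,1)$. Both fields grow at most linearly. Hence $|V|^2+|Z|^2\le C_1[(\rho-1)^2+a^2b^2]$ with an absolute constant $C_1$. Since $I=\frac\beta2\rho^2+(\beta_{12}-\beta)a^2b^2$, formula \eqref{first} gives
\[
\av\E\ge\tfrac\beta2+\big\langle\tfrac14|\nabla\Psi|^2+(\tfrac\beta2-C_1)(\rho-1)^2+(\beta_{12}-\beta-C_1)a^2b^2\big\rangle .
\]
The stated constants have energy $\beta/2$, so we may take $C_0=3C_1$.
\end{proof}

\section{Conclusions}

We have proved that the stripe phase occurs in the Gross-Pitaevskii theory of SO-coupled BECs, as an exactly periodic minimizer among all wave functions in the thermodynamic limit. For Raman coupling, plane waves and periodic stripes are the only bulk ground states, for all stable parameters with $\Omega\ne0$. In the spin-symmetric miscible case, the boundary between them tends to $\Omega_0$ at low density and to $\pi^2k_0^2/8$ at high density. For Rashba coupling with $0<(\beta_{12}-\beta)n\le c_0k_0^2$, the bulk ground states are made of a single orbit of straight stripes, which break both translation and rotation symmetry.

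Two ranges are not settled here. For Raman coupling at intermediate density, we have not located the phase boundary. For Rashba coupling, we have not classified the ground states between the regimes of Theorems \ref{thm:rashba} and \ref{thm:other}(ii). The identity \eqref{identity} remains valid there, and gives a sufficient condition for stripes in terms of three functions of two variables.

\end{document}
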